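\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ent}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}
\title[Optimal $CD$-functions for long-range jump operators]{Optimal $CD$-functions for discrete long-range jump operators and the fractional discrete Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best function $F$ in the curvature-dimension condition $CD_\Upsilon(0,F)$ for operators $Lu(x)=\sum_j k(j)(u(x+j)-u(x))$ with symmetric, integrable kernel. For every kernel on $\Z$ that is non-increasing on $\N$ we determine this function up to absolute constants. A finite moment of any positive order yields $F(r)\asymp r^2/\log^2(1/r)$ near zero, and the power of the logarithm cannot be lowered in general. For the fractional discrete Laplacian on $\Z^d$, of any order $\beta\in(0,2)$, the best function is asymptotic to $c_{d,\beta}\,r^2/\log(1/r)$ with an explicit constant. For the critical kernel $|j|^{-3}$ on $\Z$ it is asymptotic to $2r^2/\log\log(1/r)$. These results replace the power-type bounds of Kr\"ass, Weber and Zacher by sharp ones. We also show that finite entropy of the kernel is necessary for the existence of a $CD$-function.
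\end{abstract}
\maketitle

\noindent{\bf AMS subject classification (2020):} 60J27 (primary), 47D07, 26D15 (secondary)

\smallskip
\noindent{\bf Keywords:} curvature-dimension inequality, $CD$-function, long-range jumps, fractional discrete Laplacian, Hardy inequality, Li-Yau inequality

\section{Introduction}

\subsection{Curvature-dimension conditions for jump operators}
On a complete $n$-dimensional manifold with nonnegative Ricci curvature, positive solutions of the heat equation satisfy the Li-Yau inequality $-\Delta\log u\le n/(2t)$, see \cite{LY}. For diffusion operators this estimate follows from the Bakry-\'Emery condition $CD(0,n)$, see \cite{BGL}. The proof uses the chain rule, and so other conditions were developed for graphs in \cite{BHL,MUN,DKZ}. Dier, Kassmann and Zacher \cite{DKZ} allowed a general function $F$ in place of the quadratic dimension term. This idea is part of the condition $CD_\Upsilon(\kappa,F)$ of Weber and Zacher \cite{WZ,WEB}.

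Long jumps make this generality necessary. Spener, Weber and Zacher \cite{SWZ} proved that the fractional discrete Laplacian satisfies $CD(0,n)$ for no finite $n$. Kr\"ass, Weber and Zacher \cite{KWZ} then showed that it does satisfy $CD_\Upsilon(0,F)$, with $F(r)\sim cr^\gamma$ as $r\to0$ for some $\gamma>2$, and they deduced Li-Yau and Harnack inequalities. The behaviour of $F$ near zero governs these inequalities for large times. The purpose of this article is to find the optimal behaviour.

\subsection{Setting and main results}
Let $k:\Z^d\to[0,\infty)$ be symmetric, with $k(0)=0$ and $0<|k|_1:=\sum_jk(j)<\infty$, and let
\[
Lu(x)=\sum_{j\in\Z^d}k(j)\big(u(x+j)-u(x)\big),\qquad u\in\ell^\infty(\Z^d).
\]
With $\Upsilon(r)=e^r-1-r$, the substitute for the operator $\Gamma_2$ is
\[
\Psi_{2,\Upsilon}(u)(x)=\frac12\sum_{j,l}k(j)k(l)e^{u(x+l)-u(x)}\,\Upsilon\big(u(x+j+l)-u(x+j)-u(x+l)+u(x)\big),
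\]
see \cite[Proposition 2.16]{WZ}. A \emph{$CD$-function} is a continuous $F:[0,\infty)\to[0,\infty)$ such that $F(0)=0$, $F(r)/r$ is strictly increasing and $1/F$ is integrable at $\infty$. The operator $L$ satisfies $CD_\Upsilon(0,F)$ if $\Psi_{2,\Upsilon}(u)(x)\ge F(-Lu(x))$ for all bounded $u$ and all $x$ with $-Lu(x)\geq0$. We put
\[
F_k(r)=\inf\big\{\Psi_{2,\Upsilon}(u)(0):\ u\in\ell^\infty(\Z^d),\ -Lu(0)\ge r\big\}.
\]
Since $CD$-functions are increasing, $CD_\Upsilon(0,F)$ holds if and only if $F\le F_k$. We therefore call $F_k$ the \emph{optimal function}. It is non-decreasing, and $F_{ak}(r)=a^2F_k(r/a)$ for $a>0$.

The main curvature-dimension estimate of \cite{KWZ}, Theorem 4.2 there, concerns kernels on $\Z$ that are non-increasing on $\N$, satisfy $k(j)\le Ck(j+1)$ for $j\in\N$, and have a finite moment of order $\alpha\in(1,2]$. It states that
\begin{equation}\label{eq:old}
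\Psi_{2,\Upsilon}(u)\ge c\,|Lu|^{\alpha/(\alpha-1)}.
\end{equation}
For $k(j)=|j|^{-1-\beta}$ and for $-(-\Delta)^{\beta/2}$ on $\Z$, $0<\beta<2$, the exponents obtained in \cite[Theorem 4.6, Corollary 4.7]{KWZ} are
\[
\gamma=2+\frac1\beta\quad\text{if }\beta\le\frac{1+\sqrt5}2,\qquad\gamma=\frac{\beta-\varepsilon}{\beta-\varepsilon-1}\quad\text{otherwise}.
\]
The recent survey \cite{Z} records the same exponents, and we know of no better ones. Three questions suggest themselves.
\begin{itemize}
\item Which kernels admit a $CD$-function?
\item What is the optimal form of \eqref{eq:old}, and which of its hypotheses are needed?
\item How exactly does $F_k$ behave for the fractional discrete Laplacian?
\end{itemize}

Section 2 contains our basic three-point estimate and answers the first question. The entropy condition that was shown to be sufficient in \cite{KWZ} is also necessary (Theorem \ref{thm:entropy}).

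In Section 3 we determine $F_k$, up to absolute constants, for \emph{every} non-increasing kernel on $\Z$ (Theorem \ref{thm:main}). In particular, a finite moment of any order $\alpha>0$ implies
\[
\Psi_{2,\Upsilon}(u)\ge F(|Lu|),\qquad F(r)=\frac{c\,r^2e^{cr}}{\log^2(e+1/r)},
\]
without the condition $k(j)\le Ck(j+1)$. For $\alpha<2$ the power of the logarithm is optimal, and for $\alpha=2$ the logarithm can be dropped (Corollary \ref{cor:moments}). Monotonicity cannot be dropped (Remark \ref{rem:sidon}).

In Section 4 we prove that, for the fractional discrete Laplacian on $\Z^d$ and every $\beta\in(0,2)$,
\begin{equation}\label{eq:asymp}
F_k(r)\sim c_{d,\beta}\,\frac{r^2}{\log(1/r)}\quad\text{as }r\to0,\qquad
c_{d,\beta}=\frac{\beta}{4\sigma_d}\int_{\R^d}\frac{\big(|e_1+y|^\beta-1-|y|^\beta\big)^2}{|y|^{d+\beta}}\,dy
\end{equation}
(Theorem \ref{thm:frac}). Here $\sigma_d$ is the surface measure of the unit sphere, with $\sigma_1=2$. For example, $c_{1,1}=1$. Theorem \ref{thm:crit} gives the exact asymptotics for the critical kernel $|j|^{-3}$ on $\Z$. Section 5 records the consequences for Li-Yau and Harnack inequalities.

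Several ideas come from earlier work. The reduction to a weighted norm of the even part of $u$ follows \cite[Theorem 4.1]{SWZ} and \cite[Theorem 4.2]{KWZ}. The case $z=0$ of our three-point estimate corresponds to the basic estimate in \cite[Section 2]{KWZ}. The test functions in Theorem \ref{thm:frac} are variants of the functions $|j|^{\beta-\varepsilon}$ used in \cite[Section 3]{SWZ}. Theorem numbers in \cite{KWZ,SWZ} refer to the arXiv versions.

\section{Preliminaries and basic estimates}

We write $f\asymp g$ if $f/g$ lies between two positive constants, $f\sim g$ if $f/g\to1$, and $k(A)=\sum_{j\in A}k(j)$. Since $L$ and $\Psi_{2,\Upsilon}$ commute with translations and are unchanged when a constant is added to $u$, we always take $x=0$ and $u(0)=0$. Put
\begin{gather*}
w(j)=\tfrac12\big(u(j)+u(-j)\big),\qquad D(j,l)=D_u(j,l)=u(j+l)-u(j)-u(l),\\
J(j,l)=\big(e^{u(j)}+e^{u(l)}\big)\Upsilon(D(j,l)).
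\end{gather*}
Then
\[
Lu(0)=\sum_jk(j)w(j),\qquad\Psi:=\Psi_{2,\Upsilon}(u)(0)=\frac14\sum_{j,l}k(j)k(l)J(j,l).
\]
By Taylor's formula,
\begin{equation}\label{eq:small}
e^{-4\delta}D(j,l)^2\le J(j,l)\le e^{4\delta}D(j,l)^2\qquad\text{if }|u|\le\delta\text{ at }j,\ l,\ j+l.
\end{equation}
We also use the following consequence of $\log t\le t$:
\begin{equation}\label{eq:young}
|x|/2\le y\,e^{|x|/2}+\log(1/y),\qquad x\in\R,\ y>0.
\end{equation}
Let $\Phi(x)=\min\{x^2,|x|\}$ and $Q(j,z)=J(j,z-j)+J(-j,z)$.

\begin{lemma}[Three-point estimate]\label{lem:three}
There is an absolute constant $C$ such that the following hold for all $j,z\in\Z^d$.
\begin{itemize}
\item[(i)] If $u(z)\ge-1$, then $\Phi(w(j))\le CQ(j,z)$.
\item[(ii)] If $u(z)\ge-1$, $|w(z)|\le1$ and $|w(j)|\ge3$, then $e^{|w(j)|/2}\le C\big(Q(j,z)+J(z-j,-z)\big)$.
\item[(iii)] If $u(j)\le y_1$, $u(-j)\le y_2$ and $y_1+y_2=-2\eta<0$, then $Q(j,z)\ge e^{\min\{y_1,y_2\}}\Upsilon(\eta)$.
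\end{itemize}
\end{lemma}

\begin{proof}
Let $a=D(j,z-j)$ and $b=D(-j,z)$. Then $a+b=-2w(j)$, so $\max\{|a|,|b|\}\ge W:=|w(j)|$. Since $u(j)+u(z-j)=u(z)-a$, we have
\[
J(j,z-j)\ge2e^{u(z)/2}e^{-a/2}\Upsilon(a),\qquad J(-j,z)\ge e^{u(z)}\Upsilon(b).
\]
Both $\Upsilon(x)$ and $e^{-x/2}\Upsilon(x)$ are at least $c\Phi(x)$ on $\R$. This proves (i).

The same two inequalities give (ii) if $|a|\ge W$ or $b\ge W$. In the remaining case $b\le-W$, and therefore $D(z-j,-z)=-2w(z)-b\ge W-2\ge1$. Hence
\[
J(-j,z)+J(z-j,-z)\ge c\big(e^{u(z)}+e^{u(-z)+W}\big)\ge2c\,e^{w(z)+W/2}.
\]

For (iii) put $x=u(z)-u(z-j)$. Then
\[
Q(j,z)\ge e^{u(j)}\Upsilon(x-u(j))+e^{u(-j)}\Upsilon(-x-u(-j)).
\]
Either $x\ge y_1+\eta$ or $-x\ge y_2+\eta$. It remains to note that on $\{y\le x\}$ the function $e^y\Upsilon(x-y)$ is non-decreasing in $x$ and non-increasing in $y$.
\end{proof}

To sum these estimates, let $\bar k(0)=\max k$, let $\bar k=k$ elsewhere, and put
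\[
m(j,z)=\min\{\bar k(z),\bar k(z-j)\}.
\]
As $J(j,0)=J(0,j)=0$, we may replace $k$ by $\bar k$ in the formula for $\Psi$. The three maps sending $(j,z)$ to $(j,z-j)$, $(-j,z)$ and $(z-j,-z)$ are bijections. Consequently
\begin{gather}
\sum_{j,z}k(j)\,m(j,z)\,Q(j,z)\le8\Psi,\label{eq:sum1}\\
\sum_{j,z}\min\{k(j),m(j,z)\}^2\big(Q(j,z)+J(z-j,-z)\big)\le12\Psi.\label{eq:sum2}
\end{gather}

The next lemma will be applied to test functions.

\begin{lemma}\label{lem:radial}
Let $g$ be a function of $|x|$ on $\Z^d$ or $\R^d$ with $g(0)=0$. Suppose that $g(x)$ is non-decreasing and $g(x)/|x|^2$ is non-increasing in $|x|$. Then
\[
|D_g(j,l)|\le3g(j)|l|/|j|+g(l),\qquad0<|l|\le|j|.
\]
\end{lemma}

\begin{proof}
The hypotheses give $|g(j+l)-g(j)|\le g(j)\big||j+l|^2-|j|^2\big|/|j|^2\le3g(j)|l|/|j|$.
\end{proof}

We now consider arbitrary kernels. For $|k|_1=1$ let $\Ent=\sum_{k(j)>0}k(j)\log(1/k(j))$. By \cite[Theorem 3.4, Remark 3.11]{KWZ}, if $\Ent<\infty$ then $CD_\Upsilon(0,G)$ holds with a $CD$-function satisfying $G(r)\sim\frac12e^{r-\Ent}$ as $r\to\infty$. Both the hypothesis and the asymptotics turn out to be sharp.

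\begin{theorem}\label{thm:entropy}
Let $|k|_1=1$. If $\Ent=\infty$, then $F_k\le5/2$, and so $CD_\Upsilon(0,F)$ fails for every $CD$-function $F$. If $\Ent<\infty$, then
\[
\tfrac12e^{r-\Ent}-1\le F_k(r)\le\tfrac32+\cosh(r-\Ent),\qquad r>0.
\]
\end{theorem}

\begin{proof}
For the lower bound we keep only the terms with $l=-j$, as in \cite{KWZ}. We have $J(j,-j)\ge2e^{w(j)}\Upsilon(-2w(j))\ge2e^{-w(j)}-4$. Jensen's inequality then gives
\[
\Psi\ge\frac12\sum_{k(j)>0}k(j)e^{\log k(j)-w(j)}-1\ge\frac12e^{-Lu(0)-\Ent}-1.
\]

For the upper bounds fix $y>0$, put $t=1/(1+y)$, and define
\[
f(x)=\sup\Big\{\prod_{i=1}^n\big(tk(j_i)\big):\ n\ge0,\ j_1+\dots+j_n=x\Big\}.
\]
Then $f(0)=1$, $tk\le f\le1$, $f(j+l)\ge f(j)f(l)$, and $\sum_{x\ne0}f(x)\le\sum_{n\geq1}t^n=1/y$. For $\varepsilon\in(0,1)$ let $u=\log\max\{f,\varepsilon\}$. This function is bounded and has $D\ge0$. Thus, if $k(j)>0$,
\[
e^{u(l)}\Upsilon(D(j,l))\le e^{u(j+l)-u(j)}\le1+\frac{f(j+l)}{tk(j)}.
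\]
Summation yields $\Psi\le\frac12+\frac1{2t(1-t)}=\frac32+\cosh(\log y)$. As $\varepsilon\to0$, the number $-Lu(0)$ increases to $\sum k\log(1/f)$. Since $k\log\frac k{yf}\ge k-yf$, this limit is at least $\Ent+\log y$. If $\Ent=\infty$, take $y=1$. Otherwise let $\log y$ decrease to $r-\Ent$.
\end{proof}

\section{The optimal function for non-increasing kernels}

In this section $d=1$, and $k$ is non-increasing on $\N$ with $|k|_1=1$. Up to the end of the proof of Theorem \ref{thm:main}, all constants are absolute. For $\rho\ge1$ let
\[
K(\rho)=\sum_jk(j)\min\{1,j^2/\rho^2\},\qquad T(\rho)=\sum_{|j|\ge\rho}k(j)\le K(\rho).
\]
The function $K$ is continuous and decreases strictly from $K(1)=1$ to $0$, while $\rho^2K(\rho)$ is non-decreasing. Monotonicity of $k$ gives
\begin{equation}\label{eq:jk}
jk(j)\le\tfrac32K(j),\qquad j\in\N.
\end{equation}
For $s>0$ define $R=R(s)\ge1$ by $K(R)=\min\{s,1\}$, and put
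\begin{gather*}
N(s)=\sum_{0<|j|<R}\frac{k(j)}{K(|j|)},\qquad E(s)=\sum_jk(j)\log\Big(1+\frac{j^2}{R^2}\Big),\\
\Theta(s)=\log(1+s)+s\sqrt{N(s)}+E(s).
\end{gather*}
If $\sum_{j\neq0}k(j)\log|j|=\infty$, then $\Ent=\infty$ because $k(j)\le1/|j|$, and there is no $CD$-function. In all other cases $\Theta$ is finite.

We begin with a nonlinear Hardy inequality and some companion estimates. Let $\tau(x)=\min\{1,|x|\}$, which is subadditive and satisfies $\tau^2\le\Phi$. Put
\[
A=\{z:|w(z)|>1\},\qquad\nu(\rho)=\#\{z\notin A:|z|\le\rho\}.
\]
Note that $\nu\ge1$, since $0\notin A$.

\begin{lemma}\label{lem:hardy}
We have $k(A)^2\le C\Psi$ and
\begin{gather}
\sum_{j\neq0}k(j)K(|j|)\,\tau(w(j))^2\le C\Psi,\label{eq:H1}\\
\sum_jk(j)\Phi(w(j))\sum_{z\notin A,\ |z|\ge|j|}k(z)\le C\Psi,\label{eq:H2}\\
\sum_{|w(j)|\ge3}k(j)^2\,\nu(|j|)\,e^{|w(j)|/2}\le C\Psi.\label{eq:H3}
\end{gather}
\end{lemma}

\begin{proof}
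Let $B=\{z:u(z)<-1\text{ and }u(-z)<-1\}$. This is a symmetric subset of $A$.

\emph{Step 1: Summing the three-point estimate.} If $j\ne0$ and $jz\ge0$, then $|z-j|\le\max\{|z|,|j|\}$, and so $m(j,z)\ge\min\{\bar k(z),k(j)\}$. Given $j\neq0$ and $z\notin B$, we can change the sign of $z$ to achieve $u(z)\ge-1$, and then the sign of $j$ to achieve $jz\ge0$. This does not affect the values of $\bar k$ and $w$, and each resulting pair arises at most four times. Hence Lemma \ref{lem:three}(ii) and \eqref{eq:sum2} give \eqref{eq:H3}. Likewise, Lemma \ref{lem:three}(i) and \eqref{eq:sum1} give
\begin{equation}\label{eq:H2B}
\sum_jk(j)\Phi(w(j))\sum_{z\notin B,\ |z|\ge|j|}k(z)\le C\Psi,
\end{equation}
which implies \eqref{eq:H2}.

Next apply Lemma \ref{lem:three}(iii) with $y_1=y_2=-1$ to all $j\in B$ and all $z$ with $jz>0$ and $|z|\ge|j|$. By \eqref{eq:sum1} we get $\sum_{j\in B}k(j)T(|j|)\le C\Psi$. For any function $0\le h\le1$, ordering the two indices by size shows that
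\begin{equation}\label{eq:order}
\Big(\sum_jk(j)h(j)\Big)^2\le2\sum_{j\neq0}k(j)h(j)T(|j|).
\end{equation}
In particular $k(B)^2\le C\Psi$.

\emph{Step 2: Short jumps.} Fix $l\in\N\setminus B$, and choose $\epsilon=\pm1$ with $u(\epsilon l)\ge-1$. For $x\ge l$ we have
\[
2\big(w(x)-w(x-l)\big)=D(\epsilon(x-l),\epsilon l)-D(-\epsilon x,\epsilon l).
\]
Moreover $\tau(D(y,\epsilon l))^2\le CJ(y,\epsilon l)$ for all $y$, and $k(x)\le\bar k(x-l)$. So $\theta(x)=\tau(w(x)-w(x-l))$ satisfies
\[
\sum_{x\ge l}k(x)\theta(x)^2\le C\sum_yk(y)J(y,\epsilon l).
\]
Write $j\ge l$ as $j=p+ql$ with $0\le p<l$ and $q\ge1$. Telescoping and monotonicity of $k$ give
\[
\sqrt{k(j)}\,\frac lj\,\tau(w(j))\le\frac1q\sqrt{\bar k(p)}\,\tau(w(p))+\frac1q\sum_{i=1}^q\sqrt{k(p+il)}\,\theta(p+il).
\]
We square, sum over $q$ and $p$, and use Hardy's inequality $\sum_q(\frac1q\sum_{i\le q}a_i)^2\le4\sum_ia_i^2$, see \cite[Theorem 326]{HLP}. Since $w(0)=0$, the result is
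\[
\sum_{j\ge l}k(j)\frac{l^2}{j^2}\tau(w(j))^2\le C\sum_{0<p<l}k(p)\tau(w(p))^2+C\sum_yk(y)J(y,\epsilon l).
\]
Multiply by $k(l)$ and sum over $l\in\N\setminus B$. By \eqref{eq:H2B} the right-hand side becomes at most $C\Psi$. The terms with $|l|>|j|$ are also covered by \eqref{eq:H2B}, and so
\begin{equation}\label{eq:HB}
\sum_{j\neq0}k(j)\tau(w(j))^2\sum_{l\notin B}k(l)\min\{1,l^2/j^2\}\le C\Psi.
\end{equation}

\emph{Step 3: Removing $B$.} Let $X=\sum_jk(j)\tau(w(j))^2$, and let $Y$ be the left-hand side of \eqref{eq:H1}. By \eqref{eq:HB} we have $Y\le C\Psi+k(B)X$, and by \eqref{eq:order} we have $X^2\le2Y$. As $k(B)\le C\sqrt\Psi$, it follows that $X\le C\sqrt\Psi$ and $Y\le C\Psi$. Finally, $k(A)\le X$.
\end{proof}

The main result of this section says that $\Theta$ is essentially the inverse function of $\sqrt{F_k}$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $k$ be a symmetric kernel on $\Z$ that is non-increasing on $\N$, with $|k|_1=1$ and $\sum_{j\neq0}k(j)\log|j|<\infty$. Let $s>0$.
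\begin{itemize}
\item[(i)] If $u$ is bounded and $\Psi_{2,\Upsilon}(u)(x)\le s^2/C_0$, then $|Lu(x)|\le C_0\Theta(s)$.
\item[(ii)] There is a bounded $u$ with $\Psi_{2,\Upsilon}(u)(0)\le C_0s^2$ and $-Lu(0)\ge\Theta(s)/C_0$.
\end{itemize}
In particular, $F_k\big(\Theta(s)/C_0\big)\le C_0s^2$ and $F_k\big(2C_0\Theta(s)\big)\ge s^2/C_0$.
\end{theorem}

\begin{proof}[Proof of (i)]
We estimate $\sum_jk(j)|w(j)|$. If $C_0$ is large, Lemma \ref{lem:hardy} shows that $k(A)\le s/8$ and that the left-hand sides of \eqref{eq:H1}--\eqref{eq:H3} are at most $s^2/8$. Let
\[
A'=\{j:k(j)>0,\ |w(j)|\ge3\}\subset A.
\]
On the rest of the support of $k$ we have $|w|\le3\tau(w)$. Apply $\log_+t\le\log p+t/p$ with $p=1+j^2/R^2$. Since $\sum_{j\neq0}(1+j^2/R^2)^{-1}\le\pi R$, we obtain
\begin{equation}\label{eq:ent}
\sum_{k(j)>0}k(j)\log_+\frac{\sigma}{Rk(j)}\le E(s)+\pi\sigma,\qquad\sigma>0.
\end{equation}

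\emph{Step 1: The case $s\ge1$.} Here $R=1$. By \eqref{eq:young} with $y=k(j)/s^2$, \eqref{eq:H3}, and \eqref{eq:ent} with $\sigma=1$,
\[
\frac12\sum_{j\in A'}k(j)|w(j)|\le\frac18+2\log s+E(s)+\pi.
\]
The other $j$ contribute at most $3$, and the claim follows. From now on $s<1$.

\emph{Step 2: Bounded values of $w$.} The Cauchy-Schwarz inequality and \eqref{eq:H1} give
\[
\sum_jk(j)\tau(w(j))\le s\sqrt{N(s)}+T(R)\le s\sqrt{N(s)}+s.
\]
As $s\le2\log(1+s)$, it remains to prove
\begin{equation}\label{eq:large}
\sum_{j\in A'}k(j)|w(j)|\le C\big(s+E(s)\big).
\end{equation}
If $T(|j|)\ge s/4$, the inner sum in \eqref{eq:H2} is at least $s/8$. These $j$ therefore contribute at most $s$ to \eqref{eq:large}. Let $A''=\{j\in A':T(|j|)<s/4\}$.

\emph{Step 3: A lower bound for $\nu$.} Since $s=K(R)\le T(\rho)+\rho^2K(\rho)/R^2$, we have
\begin{equation}\label{eq:Kgrow}
K(\rho)\ge\frac{sR^2}{2\rho^2}\qquad\text{if }\rho\ge1\text{ and }T(\rho)<\frac s2.
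\end{equation}
Fix $j\in A''$ and let $\rho=\rho_j=\min\{|j|,\,R,\,k(j)R^2/s\}$. We claim that $\nu(|j|)\ge\rho/8$. This is clear if $\rho\le1$, so assume $\rho>1$.

Suppose first that $T(\rho)\ge s/2$. Then
\[
\sum_{0<|z|\le|j|}\min\{k(z),s/\rho\}\ge s/4.
\]
Indeed, if $k(\lceil\rho\rceil)\ge s/\rho$, the terms with $|z|\le\lceil\rho\rceil$ give at least $2s$. Otherwise the terms with $|z|\ge\rho$ give at least $T(\rho)-T(|j|)$. The points of $A$ contribute at most $s/8$ to this sum, and every other point contributes at most $s/\rho$. The claim follows.

Suppose now that $T(\rho)<s/2$. Each $z\in A$ with $|z|\le\rho$ contributes at least $k(j)K(\rho)$ to \eqref{eq:H1}. By \eqref{eq:Kgrow} the number of such $z$ is at most $s\rho^2/(4k(j)R^2)\le\rho/4$. The interval $[-\rho,\rho]$ contains at least $\rho$ integers, so the claim holds in this case too.

\emph{Step 4: Large values of $w$.} The definition of $\rho_j$ gives
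\[
\log\frac s{k(j)\rho_j}\le2\log_+\frac s{Rk(j)}+\log_+\frac R{|j|}.
\]
For $j\in A''$, \eqref{eq:Kgrow} shows that $\log_+(R/|j|)\le R^2/j^2\le2K(|j|)/s$. Now apply \eqref{eq:young} with $y=k(j)\rho_j/s$. By Step 3, \eqref{eq:H3}, \eqref{eq:ent} with $\sigma=s$, and \eqref{eq:H1},
\[
\frac12\sum_{j\in A''}k(j)|w(j)|\le s+2\big(E(s)+\pi s\big)+\frac s4.
\]
This proves \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of (ii)]
It suffices to treat each of the three terms of $\Theta(s)$ separately.

\emph{The term $\log(1+s)$.} Let $a=\log(1+s)$ and $u(x)=-a$ for $x\ne0$. Then $-Lu(0)=a$, and $D(j,l)\in\{a,2a\}$ for $j,l\ne0$. Hence $\Psi\le\frac12\Upsilon(2a)\le s^2$.

\emph{The term $s\sqrt{N}$, where $N=N(s)$.} We may assume $s<1$ and $N\ge1$, since otherwise this term is at most $2\log(1+s)$. Let $g(0)=0$ and $g(x)=1/K(\min\{|x|,R\})$ for $x\ne0$. Then $0\le g\le1/s$, and Lemma \ref{lem:radial} yields
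\[
\sum_{j,l}k(j)k(l)D_g(j,l)^2\le C\sum_{j\neq0}k(j)g(j)^2K(|j|)\le C\big(N+T(R)/s\big)\le2CN.
\]
The function $u=-sg/\sqrt N$ satisfies $|u|\le1$ and $-Lu(0)\ge s\sqrt N$. By \eqref{eq:small}, $\Psi\le Cs^2$.

\emph{The term $E(s)$.} Let $f(x)=\frac14\log(1+x^2/R^2)$ and $u=-\min\{f,n\}$ with $n\in\N$. Then $-Lu(0)\to E(s)/4$ as $n\to\infty$. We show that $\Psi\le CK(R)^2\le Cs^2$ for all $n$. By symmetry of $J$ it is enough to consider $|l|\le|j|$.

We have $|f'|\le1/(4R)$ and $|f''|\le1/(2R^2)$, and $u=-f$ on $[-2R,2R]$. So $|D(j,l)|\le|jl|/R^2$ if $|j|\le R$, and $|D(j,l)|\le|l|/R$ in general. As $u\le0$, the pairs with $|l|\le R$ contribute at most $CK(R)^2$.

Let $R<|l|\le|j|$. The inequality $1+(a+b)^2\le2(1+a^2)(1+b^2)$ implies $D\ge-1$, and hence $\Upsilon(D)\le e^D$. Since $u(j)\le u(l)$,
\[
J(j,l)\le2e^{u(j+l)-u(j)}\le2+2\Big(\frac{R^2+j^2}{R^2+(j+l)^2}\Big)^{1/4}.
\]
For $|j|>2|l|$ this is bounded, and these pairs contribute at most $CT(R)^2$. For $|j|\le2|l|$ it is at most $C|l|^{1/2}(1+|j+l|)^{-1/2}$. Using $k(j)\le k(l)$ and \eqref{eq:jk}, we get
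\[
\sum_{j:\,|l|\le|j|\le2|l|}k(j)J(j,l)\le C|l|k(l)\le CK(R).
\]
Multiplying by $k(l)$ and summing over $|l|>R$ completes the proof.
\end{proof}

To evaluate $E$, note that $\log(1+j^2/R^2)=\int_R^\infty\frac{2j^2}{\rho^2+j^2}\frac{d\rho}\rho$. Therefore
\begin{equation}\label{eq:Eint}
\int_R^\infty K(\rho)\frac{d\rho}\rho\le E(s)\le2\int_R^\infty K(\rho)\frac{d\rho}\rho.
\end{equation}
From now on constants may depend on $k$.

\begin{corollary}\label{cor:moments}
Let $k$ be non-increasing on $\N$.
\begin{itemize}
\item[(i)] If $k$ has a finite moment of some order $\alpha>0$, then there is $c>0$ such that $\Psi_{2,\Upsilon}(u)\ge F(|Lu|)$ for all bounded $u$, where $F(r)=c\,r^2e^{cr}/\log^2(e+1/r)$.
\item[(ii)] For every $\alpha\in(0,2)$ there is such a kernel with finite $\alpha$-th moment, with $k(j)\le e\,k(j+1)$ on $\N$, and with $\liminf_{r\to0}F_k(r)\,r^{-2}\log^2(1/r)<\infty$.
\item[(iii)] If $k$ has finite second moment, then \textup{(i)} holds with $F(r)=c\,r^2e^{cr}$. Conversely, if $F_k(r)\ge cr^2$ for small $r$, then $k$ has finite second moment.
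\end{itemize}
\end{corollary}

\begin{proof}
By scaling we may assume $|k|_1=1$.

(i) We may take $\alpha\le2$, so that $K(\rho)\le C\rho^{-\alpha}$. For $s<1$ this gives $\log R\le C\log(e/s)$, and $N(s)\le C\log(e/s)$ by \eqref{eq:jk}. By \eqref{eq:Eint},
\[
E(s)\le2\int_1^\infty\min\{s,C\rho^{-\alpha}\}\frac{d\rho}\rho\le Cs\log(e/s).
\]
Thus $\Theta(s)\le Cs\log(e/s)$ for $s<1$, while $\Theta(s)\le C\log(1+s)$ for $s\ge1$. The claim follows from Theorem \ref{thm:main}(i) by solving these inequalities for $s$.

(ii) Fix $a\in(\alpha,2)$, put $M_n=2^{2^n}$, and let $k(j)$ be proportional to $\sum_nM_n^{-1-a}e^{-|j|/M_n}$ for $j\ne0$. This kernel has the first two properties, and
\[
K(\rho)\asymp\sum_nM_n^{-a}\min\{1,M_n^2/\rho^2\}.
\]
With $\vartheta=(2+a)/4<1$, it follows that $K(\rho)\asymp M_n^{-a}$ for $M_n^\vartheta\le\rho\le M_n$. For $s_n=K(M_n^\vartheta)$, \eqref{eq:Eint} now gives $E(s_n)\ge cs_n\log(1/s_n)$. Apply Theorem \ref{thm:main}(ii).

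(iii) If the second moment is finite, then $K(\rho)\asymp\rho^{-2}$. Hence $N$ is bounded and $E(s)\le Cs$ for $s<1$, and we conclude as in (i).

Conversely, let $F_k(r)\ge cr^2$ for small $r$. The test functions for the term $s\sqrt N$ in the proof of Theorem \ref{thm:main}(ii), which require no moment condition, show that $N$ is bounded. Choose $n$ with $\sum_{|j|>n}k(j)/K(|j|)\le\frac12$. The monotonicity properties of $K$ give $\min\{1,j^2/\rho^2\}\le K(\rho)/K(|j|)$. So
\[
K(\rho)\le\rho^{-2}\sum_{|j|\le n}k(j)j^2+\tfrac12K(\rho).
\]
Thus $\rho^2K(\rho)$ is bounded, which means that the second moment is finite.
\end{proof}

\begin{example}\label{ex:kernels}
(i) Let $k(j)=|j|^{-1-\beta}$, suitably normalized. In the cases $\beta<2$, $\beta=2$ and $\beta>2$, the function $K(\rho)$ is comparable to $\rho^{-\beta}$, $\rho^{-2}\log(1+\rho)$ and $\rho^{-2}$, respectively. In each case $E(s)\asymp s$ for $s<1$. As $r\to0$, the function $F_k(r)$ is therefore comparable to
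\[
\frac{r^2}{\log(1/r)},\qquad\frac{r^2}{\log\log(1/r)},\qquad r^2,\qquad\text{respectively}.
\]

(ii) The kernel $k(j)=|j|^{-1}(\log(1+|j|))^{-1-a}$ from \cite[Remark 3.8]{KWZ} has no $CD$-function if $0<a\le1$. If $a>1$, then $K(\rho)\asymp(\log(1+\rho))^{-a}$ and $\Theta(s)\asymp E(s)\asymp s^{1-1/a}$ for small $s$. Hence $F_k(r)\asymp r^{2a/(a-1)}$ as $r\to0$.
\end{example}

\begin{remark}\label{rem:sidon}
Without monotonicity, no moment of finite order gives a logarithmic bound. We use a thin support, as in \cite[Section 5]{SWZ}. Choose distinct positive integers $a_n\le Cn^3$ such that the non-zero sums $j+l$ of elements of $S=\{\pm a_n\}$ lie outside $S$ and determine $\{j,l\}$. A greedy choice works, since only $O(n^3)$ values are excluded at step $n$. Let $k(\pm a_n)=n^{-p}$ and $k=0$ elsewhere. The $\alpha$-th moment is finite if $p>1+3\alpha$.

Put $u(\pm a_n)=-1$ for $n\ge m$ and $u(\pm a_n)=0$ for $n<m$. Set $u(j+l)=u(j)+u(l)$ on the non-zero sums, and $u=0$ elsewhere. Only the pairs with $l=-j$ contribute to $\Psi$. So $-Lu(0)\asymp m^{1-p}$ and $\Psi\asymp m^{1-2p}$, whence $F_k(r)\le Cr^{2+1/(p-1)}$ for small $r$.
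\end{remark}

\section{Exact asymptotics for small arguments}

In this section $d\ge1$ is arbitrary, and for some $\beta>0$ and $\kappa>0$ we assume
\begin{equation}\label{eq:power}
k(j)>0\ \text{ for }j\ne0,\qquad|j|^{d+\beta}k(j)\to\kappa\ \text{ as }|j|\to\infty.
\end{equation}
No monotonicity is required. For $\beta\in(0,2)$ the kernel of $-(-\Delta)^{\beta/2}$ on $\Z^d$ satisfies \eqref{eq:power}, see \cite[Section 1 and Appendix A]{HKP}. Let $U_\rho=\{x\in\Z^d:|x|\le\rho\}$ and
\[
A_\delta=\{x:\max\{|u(x)|,|u(-x)|\}>\delta\}.
\]
For $\rho\ge1$ we have $\bar k\ge c\rho^{-d-\beta}$ on $U_\rho$.

To find the exact constant we must control $u$ itself and not only its even part. Here the boundedness of $u$ is essential, because $\Psi$ vanishes on linear functions. We use a doubling argument of the kind familiar from the stability theory of additive functions.

\begin{lemma}\label{lem:count}
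If $\Psi\le s^2$, $\delta\in(0,1]$ and $\rho\ge1$, then $\#(A_\delta\cap U_\rho)\le C_\delta\,s\rho^{d+\beta}$.
\end{lemma}

\begin{proof}
For $t\ge\delta$ let $p(t,\rho)=\#\{x\in U_\rho:u(x)>t\}$. Consider pairs $j,l$ from this set. At most $p(t,\rho)\,p(3t/2,2\rho)$ of them satisfy $u(j+l)>3t/2$. The others have $D(j,l)<-t/2$, and so $J(j,l)\ge e^t\Upsilon(-\delta/2)$. Hence
\[
p(t,\rho)^2\le p(t,\rho)\,p(3t/2,2\rho)+C_\delta s^2\rho^{2d+2\beta}e^{-t},
\]
which implies $p(t,\rho)\le p(3t/2,2\rho)+C_\delta s\rho^{d+\beta}e^{-t/2}$. Since $u$ is bounded, iterating this inequality terminates and gives
\[
p(\delta,\rho)\le C_\delta s\rho^{d+\beta}\sum_{i\ge0}2^{i(d+\beta)}\exp\big(-(3/2)^i\delta/2\big).
\]
The series converges.

We may use this bound also with $\delta/2$ in place of $\delta$. It therefore remains to count
\[
Z=\{j\in U_\rho:u(j)<-\delta,\ u(-j)\le\delta/2\}.
\]
Lemma \ref{lem:three}(iii) gives $Q(j,z)\ge c_\delta$ for $j\in Z$ and all $z$. Summing over $j,z\in Z$ in \eqref{eq:sum1} yields $(\#Z)^2\le C_\delta s^2\rho^{2d+2\beta}$.
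\end{proof}

\begin{lemma}\label{lem:reduce}
For each $\delta\in(0,1]$ there is $\varepsilon\in(0,1]$ such that, if $\Psi\le s^2$ with $0<s\le\varepsilon$ and $R=(\varepsilon/s)^{1/\beta}$, then
\begin{gather}
\sum_{0<|j|\le R}k(j)|j|^{-\beta}\Phi(w(j))\le Cs^2,\label{eq:R1}\\
\sum_{j\in A_\delta}k(j)\big(1+|w(j)|\big)\le C_\delta s.\label{eq:R2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:count} we can choose $\varepsilon$ so that
\[
\#(A_{\delta/3}\cap U_{2\rho})\le\tfrac14\#U_\rho,\qquad1\le\rho\le R.
\]
Every $z\notin A_{\delta/3}$ satisfies the hypotheses on $z$ in Lemma \ref{lem:three}(i) and (ii). Also $m(j,z)\ge ck(j)$ for $|z|\le|j|$. Summing Lemma \ref{lem:three}(i) over $z\in U_{|j|}\setminus A_{\delta/3}$ and using \eqref{eq:sum1} proves \eqref{eq:R1}.

Let $j\in U_R$ with $|u(j)|>\delta$. For at least half of all $l\in U_R$, neither $l$ nor $j+l$ lies in $A_{\delta/3}$. For these $l$ we have $|D(j,l)|\ge\delta/3$ and $J(j,l)\ge c_\delta$. Thus $k(A_\delta\cap U_R)R^{-\beta}\le C_\delta s^2$. Since $k(\Z^d\setminus U_R)\le CR^{-\beta}$, it follows that $k(A_\delta)\le C_\delta s$.

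It remains to sum $k(j)|w(j)|$ over the $j$ with $|w(j)|\ge3$. By \eqref{eq:R1}, those in $U_R$ contribute at most $CR^\beta s^2\le Cs$. For the others, sum Lemma \ref{lem:three}(ii) over $z\in U_R\setminus A_{\delta/3}$. By \eqref{eq:sum2},
\[
\sum_{|j|>R,\ |w(j)|\ge3}k(j)^2R^de^{|w(j)|/2}\le Cs^2.
\]
Apply \eqref{eq:young} with $y=k(j)R^d/s\ge c(R/|j|)^{d+\beta}$. These $j$ then contribute at most
\[
Cs+C\sum_{|j|>R}k(j)\big(1+\log(|j|/R)\big)\le Cs+CR^{-\beta}\le C_\delta s.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:frac}
Let $k$ satisfy \eqref{eq:power} with $\beta\in(0,2)$. Then \eqref{eq:asymp} holds. For every $c\in(0,c_{d,\beta})$ there is $r_0\in(0,1)$ such that $L$ satisfies $CD_\Upsilon(0,F)$ with
\begin{equation}\label{eq:Fc}
F(r)=\frac{c\,r^2}{\log(1/\min\{r,r_0\})}.
\end{equation}
For $c>c_{d,\beta}$ there is no such $r_0$. These statements apply to the fractional discrete Laplacian on $\Z^d$.
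\end{theorem}

\begin{proof}
The asymptotics \eqref{eq:asymp} are unchanged when $k$ is multiplied by a constant, so we take $\kappa=1$. Let
\[
h(x,y)=|x+y|^\beta-|x|^\beta-|y|^\beta,\qquad I=\int_{\R^d}h(e_1,y)^2|y|^{-d-\beta}\,dy.
\]
Then $c_{d,\beta}=\beta I/(4\sigma_d)$. By Lemma \ref{lem:radial},
\begin{equation}\label{eq:hbound}
|h(x,y)|\le3|x|^{\beta-1}|y|+|y|^\beta,\qquad0<|y|\le|x|.
\end{equation}
As $h$ is symmetric and $0<\beta<2$, this shows that $0<I<\infty$.

Fix $\delta\in(0,1]$ and a large integer $n$. In Steps 1 to 3 we assume $\Psi\le s^2$ and take $R$ from Lemma \ref{lem:reduce}. The symbols $O$ and $o$ refer to $s\to0$. They may depend on $\delta$ and $n$, but not on $u$.

\emph{Step 1: Truncation.} Let $\tilde u$ and $\tilde w$ be equal to $0$ on $A_\delta$, and to $u$ and $w$ elsewhere. Then $|\tilde u|\le\delta$, and $\tilde w$ is the even part of $\tilde u$. Lemma \ref{lem:reduce} gives
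\begin{equation}\label{eq:trunc}
Lu(0)=\sum_{j\in U_R}k(j)\tilde w(j)+O(s),\qquad\sum_{0<|j|\le R}k(j)|j|^{-\beta}\tilde w(j)^2\le Cs^2.
\end{equation}

\emph{Step 2: A representation of $Lu(0)$ by second differences.} For $(x,y)\ne(0,0)$ let $q$ be the ratio of the smallest to the largest of $|x|,|y|,|x+y|$. Put
\[
\chi(x,y)=\min\{1,(nq-1)_+\},\qquad\omega(x,y)=\frac{\chi(x,y)h(x,y)}{|x|^{d+\beta}|y|^{d+\beta}},
\]
with $\omega=0$ where $\chi=0$. The function $\omega$ is continuous, symmetric in $x$ and $y$, invariant under orthogonal maps, and homogeneous of degree $-2d-\beta$. On its support $|x|$, $|y|$ and $|x+y|$ agree up to a factor $n$. Moreover,
\[
I_n:=\int_{\R^d}\chi(e_1,y)h(e_1,y)^2|y|^{-d-\beta}\,dy\to I\qquad\text{as }n\to\infty.
\]
For a function $g$ on $\Z^d$ define
\[
S(g)=\sum_{0<|j|\le R/n}\ \sum_l\omega(j,l)D_g(j,l)=\sum_zb(z)g(z),
\]
where $b(z)$ is obtained by collecting the coefficients of $g(z)$. The function $b$ is even and supported in $U_R\setminus\{0\}$. Each $z$ occurs as $j$, $l$ or $j+l$ in at most $C_n|z|^d$ pairs with $\omega(j,l)\neq0$, and for these $|\omega(j,l)|\le C_n|z|^{-2d-\beta}$. In particular $|b(z)|\le C_n|z|^{-d-\beta}$.

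For $0<|z|\le R/n^2$ the restriction on $j$ plays no role, and
\[
b(z)=\sum_{y\in\Z^d}\big(\omega(y,z-y)-2\omega(z,y)\big).
\]
After multiplication by $|z|^{d+\beta}$ this is a Riemann sum of mesh $1/|z|$. As $|z|\to\infty$ it converges to
\[
\gamma_n=\int_{\R^d}\big(\omega(y,e_1-y)-2\omega(e_1,y)\big)\,dy.
\]
The convergence is uniform in the direction of $z$, because the integrands are rotations of one continuous, compactly supported function.

To identify $\gamma_n$, take $g(x)=|x|^\beta$. The second expression for $S(g)$ equals $(\sigma_d\gamma_n+o(1))\log R$. In the first one $D_g=h$, and Riemann sums in $l$ give
\begin{equation}\label{eq:Sg}
\sum_{0<|j|\le R/n}\ \sum_{l\neq0}\frac{\chi(j,l)h(j,l)^2}{|j|^{d+\beta}|l|^{d+\beta}}=(\sigma_dI_n+o(1))\log R.
\end{equation}
Hence $\gamma_n=I_n$. It follows that
\[
\sum_{0<|z|\le R}\big(b(z)-I_nk(z)\big)^2\frac{|z|^\beta}{k(z)}=o(\log R).
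\]
Since $b$ is even, $S(\tilde u)=\sum b\tilde w$. The Cauchy-Schwarz inequality and \eqref{eq:trunc} now yield
\begin{equation}\label{eq:SL}
S(\tilde u)=I_nLu(0)+o\big(s\sqrt{\log R}\big).
\end{equation}

\emph{Step 3: Lower bound for $F_k$.} The pairs for which one of $j,l,j+l$ lies in $A_\delta$ contribute at most $C_nk(A_\delta)=O(s)$ to $|S(\tilde u)|$. For the other pairs $D_{\tilde u}=D_u$. By \eqref{eq:small}, the sum of $k(j)k(l)D_u(j,l)^2$ over these pairs is at most $4e^{4\delta}s^2$. By \eqref{eq:power}, \eqref{eq:Sg} and $\chi^2\le\chi$,
\[
\sum_{0<|j|\le R/n}\ \sum_{l\neq0}\frac{\omega(j,l)^2}{k(j)k(l)}\le(\sigma_dI_n+o(1))\log R.
\]
The Cauchy-Schwarz inequality and \eqref{eq:SL} therefore give
\[
|Lu(0)|^2\le\Big(\frac{4e^{4\delta}\sigma_d}{I_n}+o(1)\Big)s^2\log R.
\]
Here $\log R\sim\beta^{-1}\log(1/s)$. As $\delta$ and $n$ are arbitrary, $\Psi\le s^2$ implies
\[
|Lu(0)|^2\le\big(c_{d,\beta}^{-1}+o(1)\big)s^2\log(1/s).
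\]
Let $c<c_{d,\beta}$ and $s^2=cr^2/\log(1/r)$. Then $s^2\log(1/s)\sim cr^2$ as $r\to0$. So for small $r$, $\Psi\le s^2$ forces $|Lu(0)|<r$. Hence $F_k(r)\ge cr^2/\log(1/r)$ for small $r$.

\emph{Step 4: Upper bound for $F_k$.} Now let $R=r^{-1/\beta}$ and $g(x)=\min\{|x|,R\}^\beta$. Then $Lg(0)\sim\sigma_d\log R$ as $r\to0$. By Lemma \ref{lem:radial}, the pairs with $\max\{|j|,|l|\}>R/2$ contribute to $\sum k(j)k(l)D_g(j,l)^2$ at most
\[
C\sum_{|j|>R/2}k(j)\big(R^{2\beta}|j|^{-\beta}+R^\beta\big)\le C.
\]
For the other pairs $D_g=h$. We have
\[
|j|^{-\beta}\sum_lk(l)h(j,l)^2\to I\qquad\text{as }|j|\to\infty.
\]
Indeed, for fixed $n$ the terms with $|j|/n\le|l|\le n|j|$ form a Riemann sum up to a factor $1+o(1)$. By \eqref{eq:hbound} the remaining terms contribute at most $C(n^{\beta-2}+n^{-\beta})$. Altogether,
\[
\sum_{j,l}k(j)k(l)D_g(j,l)^2\le(\sigma_dI+o(1))\log R.
\]
The function $u=-rg/Lg(0)$ satisfies $-Lu(0)=r$ and $\|u\|_\infty=1/Lg(0)\to0$. By \eqref{eq:small},
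\[
F_k(r)\le(1+o(1))\frac{I\,r^2}{4\sigma_d\log R}=(c_{d,\beta}+o(1))\frac{r^2}{\log(1/r)}.
\]
This completes the proof of \eqref{eq:asymp} and excludes $c>c_{d,\beta}$.

Finally, let $c<c_{d,\beta}$, and choose $r_1<1$ with $F_k(r)\ge cr^2/\log(1/r)$ on $(0,r_1]$. Since $F_k$ is non-decreasing and grows exponentially by Theorem \ref{thm:entropy}, we have $\inf_{r\ge r_1}F_k(r)/r^2>0$. So the $CD$-function \eqref{eq:Fc} lies below $F_k$ if $r_0$ is small enough.
\end{proof}

For $d=\beta=1$ we have $h(1,y)=0$ for $y>0$ and $h(1,y)=-2\min\{1,|y|\}$ for $y<0$. Thus $I=8$ and $c_{1,1}=1$.

At $\beta=2$ the integral $I$ diverges, and the main contribution comes from pairs of jumps of very different lengths.

\begin{theorem}\label{thm:crit}
For $k(j)=|j|^{-3}$ on $\Z\setminus\{0\}$ we have $F_k(r)\sim2r^2/\log\log(1/r)$ as $r\to0$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Fix $\delta\in(0,1]$, let $\Psi\le s^2$, and put $R=s^{-1/4}$. For small $s$, Lemma \ref{lem:count} shows that $|u|\le\delta$ on all of $[-3R,3R]$. We apply the estimates of Section 3 to $k/|k|_1$, with a constant multiple of $s$. By Example \ref{ex:kernels}(i), \eqref{eq:H1} and \eqref{eq:large},
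\[
\sum_{j\neq0}\frac{\log(1+|j|)}{|j|^5}\tau(w(j))^2\le Cs^2,\qquad\sum_{|w(j)|\ge3}k(j)|w(j)|\le Cs.
\]
The sum of $1/(|j|\log|j|)$ over $R<|j|\le1/s$ is bounded, and $\sum_{|j|>1/s}k(j)\le Cs^2$. The Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{eq:criterr}
\sum_{|j|>R}k(j)|w(j)|+\sum_{0<|j|\le R}\frac{k(j)|w(j)|}{\log(1+|j|)}\le Cs.
\end{equation}

Choose a smooth even function $0\le\eta\le1$ that equals $1$ on $[-\frac32,\frac32]$ and vanishes outside $[-2,2]$. Define
\[
\phi(x)=\frac{x\,\eta(x/R)}{|x|^3\log(1+|x|)},\qquad S=\sum_{0<|l|\le|j|/2}\phi(j)\,k(l)\,l\,D(j,l).
\]
The terms with $u(j)$ cancel on summing over $l$, and those with $u(l)$ cancel on summing over $j$. So $S=\sum_zb(z)w(z)$ with the even function
\[
b(z)=\sum_{l:\,0<|l|\le|z-l|/2}k(l)\,l\,\phi(z-l).
\]
This sum includes all $l$ with $0<|l|\le|z|/3$. Its other terms have $|z|/3<|l|\le|z|$ and $|z-l|\ge2|z|/3$, and they contribute $O(k(z)/\log(1+|z|))$. For $|l|\le|z|/3$ we expand $\phi(z-l)$ at $z$, using $|\phi''(x)|\le C|x|^{-4}/\log(1+|x|)$. This gives
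\[
b(z)=-2\phi'(z)\log|z|+O\Big(\frac{k(z)}{\log(1+|z|)}\Big),\qquad z\ne0.
\]
Hence $b(z)=k(z)\big(4+O(1/\log(1+|z|))\big)$ for $0<|z|\le R$, and $b(z)=O(k(z))$ for all $z$. By \eqref{eq:criterr}, $S=4Lu(0)+O(s)$.

The region $0<|l|\le|j|/2$ is disjoint from its mirror image, so it contributes at most $2\Psi$ to $\sum k(j)k(l)J(j,l)$. By \eqref{eq:small} and the Cauchy-Schwarz inequality,
\[
S^2\le2e^{4\delta}s^2\sum_{0<|l|\le|j|/2}\frac{\phi(j)^2k(l)l^2}{k(j)}=2e^{4\delta}s^2\big(4\log\log R+O(1)\big).
\]
As $\delta$ is arbitrary, $|Lu(0)|^2\le(\frac12+o(1))s^2\log\log(1/s)$. The lower bound for $F_k$ follows as in Step 3 above.

\emph{Upper bound.} Let $R=r^{-1/2}$, $G(x)=x^2/\log(e+|x|)$ and $g(x)=G(\min\{|x|,R\})$. Then $Lg(0)\sim2\log\log R$. By Lemma \ref{lem:radial}, the pairs with $\max\{|j|,|l|\}>R/2$ contribute $O(1)$ to $\sum k(j)k(l)D_g(j,l)^2$. Since $|G''(x)|\le C/\log(e+|x|)$, Taylor's formula gives
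\[
D_g(j,l)=G'(j)\,l+O(G(l)),\qquad|l|\le|j|\le R/2.
\]
Furthermore,
\[
\sum_{|l|\le|j|\le R/2}k(j)k(l)G'(j)^2l^2\sim16\log\log R,\qquad\sum_{|l|\le|j|}k(j)k(l)G(l)^2<\infty.
\]
So $\sum_{j,l}k(j)k(l)D_g(j,l)^2\le(32+o(1))\log\log R$. The function $u=-rg/Lg(0)$ has $-Lu(0)=r$ and $\|u\|_\infty\to0$. By \eqref{eq:small}, $\Psi\le(2+o(1))r^2/\log\log R$.
\end{proof}

\section{Li-Yau and Harnack inequalities}

Let $d=1$. We use the following result from \cite[Theorems 5.2 and 6.1]{KWZ}. Suppose that $k(1)>0$, that $k$ has a finite moment of some positive order, and that $CD_\Upsilon(0,F)$ holds with $F(r)/r^2$ non-decreasing. Define $\varphi$ by
\[
t=\int_{\varphi(t)}^\infty\frac{dr}{2F(r)}.
\]
Let $u:[0,\infty)\times\Z\to(0,\infty)$ be bounded and $C^1$ in time, with $\partial_tu=Lu$ for $t>0$. Then $-L\log u(t,x)\le\varphi(t)$ for $t>0$, and for $0<t_1<t_2$,
\[
u(t_1,x_1)\le u(t_2,x_2)\exp\Big(\int_{t_1}^{t_2}\varphi(t)\,dt+\frac{2|x_1-x_2|^2}{k(1)(t_2-t_1)}\Big).
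\]

\begin{corollary}
These two inequalities hold with a function $\varphi$ that behaves as follows as $t\to\infty$.
\begin{itemize}
\item[(i)] If $k$ is non-increasing on $\N$ and has a finite moment of some positive order, then $\varphi(t)=O(t^{-1}\log^2t)$. If the second moment is finite, then $\varphi(t)=O(t^{-1})$.
\item[(ii)] For the fractional discrete Laplacian and any $c\in(0,c_{1,\beta})$, one can take $\varphi(t)\sim(\log t)/(2ct)$.
\end{itemize}
For the fractional discrete Laplacian, every $CD$-function $F$ for which $CD_\Upsilon(0,F)$ holds leads to a function $\varphi$ with $\liminf_{t\to\infty}t\varphi(t)/\log t\ge1/(2c_{1,\beta})$.
\end{corollary}

\begin{proof}
For the functions in Corollary \ref{cor:moments} and \eqref{eq:Fc}, the quotient $F(r)/r^2$ is non-decreasing. If $F(r)\sim cr^2/\log^a(1/r)$ as $r\to0$, then $t\sim\log^a(1/\varphi)/(2c\varphi)$, and so $\varphi(t)\sim(\log t)^a/(2ct)$. This proves (i) and (ii). The last statement follows from $F\le F_k$ and \eqref{eq:asymp}.
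\end{proof}

\begin{remark}
For the fractional discrete Laplacian, the $CD$-functions of \cite{KWZ} give $\varphi(t)\asymp t^{-1/(\gamma-1)}$ with $\gamma>2$. Part (ii) is the best rate that a $CD$-function can provide in this way. We do not claim that it is the best rate in the Li-Yau inequality itself. On $\R^d$, for instance, Weber and Zacher \cite{WZ2} obtained the rate $C/t$ for the fractional Laplacian by a reduction to the heat kernel, which uses no curvature-dimension condition.
\end{remark}

\begin{thebibliography}{99}
\footnotesize
\bibitem{BGL} Bakry, D.; Gentil, I.; Ledoux, M.: \emph{Analysis and geometry of Markov diffusion operators}. Springer, Cham, 2014.
\bibitem{BHL} Bauer, F.; Horn, P.; Lin, Y.; Lippner, G.; Mangoubi, D.; Yau, S.-T.: Li-Yau inequality on graphs. J. Differential Geom. {\bf 99} (2015), 359--405.
\bibitem{DKZ} Dier, D.; Kassmann, M.; Zacher, R.: Discrete versions of the Li-Yau gradient estimate. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 22} (2021), 691--744.
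\bibitem{HKP} Hake, P.; Keller, M.; Pogorzelski, F.: Optimal Hardy inequality for fractional Laplacians on the lattice. arXiv:2601.00902.
\bibitem{HLP} Hardy, G. H.; Littlewood, J. E.; P\'olya, G.: \emph{Inequalities}. Second edition, Cambridge University Press, 1952.
\bibitem{KWZ} Kr\"ass, S.; Weber, F.; Zacher, R.: Li-Yau and Harnack inequalities via curvature-dimension conditions for discrete long-range jump operators including the fractional discrete Laplacian. Discrete Contin. Dyn. Syst. {\bf 44} (2024), 1982--2028. arXiv:2201.04564.
\bibitem{LY} Li, P.; Yau, S.-T.: On the parabolic kernel of the Schr\"odinger operator. Acta Math. {\bf 156} (1986), 153--201.
\bibitem{MUN} M\"unch, F.: Li-Yau inequality on finite graphs via non-linear curvature dimension conditions. J. Math. Pures Appl. (9) {\bf 120} (2018), 130--164.
\bibitem{SWZ} Spener, A.; Weber, F.; Zacher, R.: Curvature-dimension inequalities for non-local operators in the discrete setting. Calc. Var. Partial Differential Equations {\bf 58} (2019), Paper No. 171. arXiv:1903.00517.
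\bibitem{WEB} Weber, F.: Entropy-information inequalities under curvature-dimension conditions for continuous-time Markov chains. Electron. J. Probab. {\bf 26} (2021), Paper No. 52.
\bibitem{WZ} Weber, F.; Zacher, R.: The entropy method under curvature-dimension conditions in the spirit of Bakry-\'Emery in the discrete setting of Markov chains. J. Funct. Anal. {\bf 281} (2021), 109061.
\bibitem{WZ2} Weber, F.; Zacher, R.: Li-Yau inequalities for general non-local diffusion equations via reduction to the heat kernel. Math. Ann. {\bf 385} (2023), 393--419.
\bibitem{Z} Zacher, R.: Li-Yau and Harnack estimates for nonlocal diffusion problems. arXiv:2604.00645.
\end{thebibliography}
\end{document}
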